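\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title[Kuiper's theorem fails for vector-valued $\ell_2$]{Kuiper's theorem fails for vector-valued $\ell_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Un}{\mathcal U}
\newcommand{\Gr}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Invzero}{\operatorname{Inv}_0}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\operatorname{HS}}
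\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Kuiper proved that the group of invertible operators on $\ell_2$ is
contractible. We construct a separable superreflexive Banach space $Y$ such
that the group of invertible operators on $\ell_2(Y)$ has infinitely many
components. Thus infinite divisibility of a Banach space, which makes the
$K$-theory of its operator algebra vanish, does not even make its general
linear group connected. The exponential spectrum is not commutative on this
space. In the positive direction, if $X$ has the primary factorisation
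property and contains a complemented copy of its square, then
$\GL(X)\to\GL(X\oplus X)$ is a homotopy equivalence, and the same holds for
finite direct sums of such spaces. The exponential spectrum is therefore
commutative on every space with a symmetric basis, on $L_p$ and $C[0,1]$, and
on their finite direct sums. For these spaces this answers a question of
Horv\'ath and Kania.
\end{abstract}

\maketitle

\section{Introduction}

For a complex unital Banach algebra $A$, denote by $\Inv(A)$ its invertible
group and by $\Invzero(A)$ the identity component of that group. The quotient
$\Inv(A)/\Invzero(A)$ is the index group of $A$, and Harte's exponential
spectrum \cite{Harte} is
\[
 \varepsilon_A(a)=\{\lambda\in\C:\lambda1-a\notin\Invzero(A)\}\qquad(a\in A).
\]
It is called \emph{commutative} if $\varepsilon_A(ab)$ and $\varepsilon_A(ba)$
always have the same non-zero points. We are concerned with the algebra
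$\B(X)$ of bounded operators on a Banach space $X$, whose invertible group,
with the norm topology, is $\GL(X)$. Scalars are complex unless we say
otherwise.

Klaja and Ransford \cite{KR} discovered that commutativity can fail in a
Banach algebra. Horv\'ath and Kania \cite{HK} showed that it can fail in
$\B(X)$, with $X$ the square of a Bourgain--Delbaen space having few
operators. They traced every such failure to the effect on components of the
\emph{stabilisation map}
\begin{equation}\label{eq:stab}
 \GL(X)\longrightarrow\GL(X\oplus X),\qquad T\longmapsto T\oplus I.
\end{equation}
They asked whether a classical sequence or function space can provide an
example, and which properties of $X$ prevent one \cite[Question~9.2]{HK}.

This question belongs to the older study of the homotopy type of $\GL(X)$.
The group is contractible for Hilbert space (Kuiper \cite{Kuiper}), for $c_0$
and $\ell_p$ (Arlt \cite{Arlt}, Neubauer \cite{Neubauer}), and for $C[0,1]$
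and $L_1$ (Edelstein, Mityagin and Semenov \cite{EMS}). It is disconnected
for $c_0\oplus\ell_2$ (Douady \cite{Douady}). Mityagin \cite{Mityagin}
organised the positive results around two hypotheses. One is infinite
divisibility, the model case being $X\cong\ell_p(X)$. It makes
\eqref{eq:stab} null-homotopic and forces $K_0(\B(X))=K_1(\B(X))=0$. The
other, smallness of operator blocks, serves to deform a family of operators
into the range of \eqref{eq:stab}, and has to be verified separately for each
space. For Hilbert modules no second hypothesis is needed: by results of
Mingo \cite{Mingo} and of Cuntz and Higson \cite{CH}, the unitary group of
$\ell_2(A)$ is contractible for every $\sigma$-unital $C^*$-algebra $A$.

To our knowledge it has remained undecided whether infinite divisibility
alone suffices for Banach spaces. It does not, even for $\ell_2$-sums and even
for connectedness.

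\begin{theoremA}
There is a separable superreflexive Banach space $Y$ such that, for
$X=\ell_2(Y)$, the index group of $\B(X)$ contains an element of infinite
order. Moreover, there are $S,T\in\B(X)$ with
\[
 1\in\varepsilon_{\B(X)}(ST)\quad\text{and}\quad
 1\notin\varepsilon_{\B(X)}(TS).
\]
\end{theoremA}

The closest earlier result is the recent theorem of Ravnanger, R\o rdam and
Toyota \cite{RRT} that a properly infinite $C^*$-algebra need not be
$K_1$-injective, which settled a problem from \cite{BRR}. Their proof applies
a fixed-point theorem on a compact state space. The algebra $\B(\ell_2(Y))$ is
properly infinite, but it is also closed under infinite direct sums, and the
obstruction has to survive these. We use a different argument, which needs no
compactness of a set of states.

Our second result explains why the familiar scalar-valued spaces behave
differently. A space $X$ has the \emph{primary factorisation property} if, for
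each $T\in\B(X)$, the identity of $X$ factors through $T$ or through $I-T$.

\begin{theoremB}
Let $X$ be a finite direct sum of real or complex Banach spaces, each of which
has the primary factorisation property and contains a complemented copy of its
own square.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The stabilisation map \eqref{eq:stab} is a homotopy equivalence.
\item In the complex case, the exponential spectrum of $\B(X)$ is commutative.
\item If $X\cong c_0(X)$, or $X\cong\ell_p(X)$ for some $1\le p\le\infty$,
then $\GL(X)$ is contractible.
\end{enumerate}
\end{theoremB}

The summands may be any spaces with a symmetric basis, in particular separable
Orlicz and Lorentz sequence spaces. They may also be $\ell_\infty$,
$\ell_\infty/c_0$, $C[0,1]$, $L_p[0,1]$, or the Banach space $\B(\ell_p)$ for
$1<p<\infty$; see Acuaviva and Kania \cite{AK} for the factorisation results
and their history. Over the reals, the separable rearrangement-invariant
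spaces on $[0,1]$ and the dyadic Hardy space $H^1$ are covered by the work of
Lechner and Speckhofer \cite{LS}. Theorem~B is modelled on Cuntz's
$K_1$-injectivity theorem for purely infinite simple $C^*$-algebras
\cite{Cuntz}. The connection between pure infiniteness and primary
factorisation is studied in \cite{AHK}.

The proof of Theorem~A has two independent parts. In Section~\ref{sec:nc} we
consider an algebra $\A$ of bounded noncommutative functions of an invertible
operator $g$, and show that the function $g\mapsto g$ has infinite order in
its index group. We represent each function by a linear system, following
Agler and McCarthy \cite{AM} and Ball, Marx and Vinnikov \cite{BMV}.
Invertibility is then certified by an indefinite quadratic form, as in the
$S$-procedure of control theory \cite{MT}. The new invariant is a restricted
spectral flow of these forms. It counts an eigenvalue crossing zero only when
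the graph of the system is a maximal positive subspace.

In Sections~\ref{sec:norms} and~\ref{sec:space} we construct $Y$ and a
homomorphism $\B(\ell_2(Y))\to\A$ which sends an invertible operator to the
function $g\mapsto g$. We use the coding of Maurey and Rosenthal \cite{MR} to
make operators asymptotically diagonal, in the spirit of Gowers
\cite{Gowers}. Theorem~B is proved in Section~\ref{sec:positive}.

\section{Elementary facts about stabilisation}

Both facts in this section are known. The first is the infinite repetition
argument from the end of Kuiper's proof.

\begin{lemma}\label{lem:swindle}
If a real or complex Banach space $X$ is isomorphic to $c_0(X)$ or to some
$\ell_p(X)$, then \eqref{eq:stab} is homotopic to the constant map $I$.
\end{lemma}

\begin{proof}
Let $\rho_t$ be the scalar rotation of $X\oplus X$ through the angle $t$. For
$0\le t\le\pi/2$, the operators $(T\oplus I)\rho_t(T^{-1}\oplus I)\rho_t^{-1}$
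join $I$ to $T\oplus T^{-1}$ and depend continuously on $(T,t)$. Write the
second summand in \eqref{eq:stab} as an infinite sum of copies of $X$. Using
such a path in all pairs of coordinates at once gives
\[
 T\oplus I\oplus I\oplus\cdots\simeq
 T\oplus(T^{-1}\oplus T)\oplus\cdots
 =(T\oplus T^{-1})\oplus(T\oplus T^{-1})\oplus\cdots\simeq I.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:exp}
Let $X$ be a complex Banach space. If \eqref{eq:stab} is injective on
components, then the exponential spectrum of $\B(X)$ is commutative. If
$X\cong\ell_2(X)$ and $\GL(X)$ is disconnected, then there are $S,T\in\B(X)$
with $1\in\varepsilon_{\B(X)}(ST)\setminus\varepsilon_{\B(X)}(TS)$.
\end{lemma}

\begin{proof}
The first assertion is \cite[Corollary~7.4]{HK}. For the second, take
$U\in\GL(X)$ outside the identity component. Identify $X$ with $X\oplus X$,
and let $J,S\in\B(X)$ be the resulting first coordinate embedding and
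projection, so that $SJ=I$. Put $T=J(I-U)$. Then $I-ST=U$, while $I-TS$
corresponds to $U\oplus I$, which lies in the identity component by
Lemma~\ref{lem:swindle}.
\end{proof}

\section{The tautological noncommutative function}\label{sec:nc}

Put $H=\ell_2$. An operator between Hilbert spaces acts on their tensor
products with $\C^n$ through the first factor, and a scalar matrix acts
through the second. We omit the identity factors from the notation.

Let $\G_n$ consist of the invertible operators $g$ on $H\otimes\C^n$ such that
$\|g\|,\|g^{-1}\|\le2$ and the matrix of $g-I$ has finitely many non-zero
entries, all in $\Q+i\Q$. Let $\Un_n$ be the set of unitaries in $\G_n$. The
disjoint unions $\G=\bigsqcup_n\G_n$ and $\Un=\bigsqcup_n\Un_n$ are countable
and closed under direct sums. We write $n(g)=n$ for $g\in\G_n$. An
\emph{intertwiner} from $g$ to $g'$ is an $n(g')\times n(g)$ matrix $s$ over
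$\Q+i\Q$ with $g's=sg$.

Let $\A$ be the set of bounded families $x=(x(g))_{g\in\G}$, where
$x(g)\in\B(H\otimes\C^{n(g)})$, such that
\begin{equation}\label{eq:natural}
 x(g')s=sx(g)\qquad\text{for every intertwiner $s$ from $g$ to $g'$.}
\end{equation}
This is a unital Banach algebra under pointwise operations and the supremum
norm. Applying \eqref{eq:natural} to coordinate inclusions gives
$x(g\oplus g')=x(g)\oplus x(g')$. The \emph{tautological element}
$\mathbf g$, defined by $\mathbf g(g)=g$, is invertible in $\A$.

\begin{theorem}\label{thm:nc}
For every $k\ge1$ we have $\mathbf g^k\notin\Invzero(\A)$.
\end{theorem}

We first describe the restrictions to $\Un$ of the elements of $\A$. Given a
Hilbert space $N=N_+\oplus N_-$, let $E=\HS(N,H)=E_+\oplus E_-$ be the space
of Hilbert--Schmidt operators from $N$ to $H$. Then
$E\otimes\C^n=\HS(N,H\otimes\C^n)$, and $u\in\Un_n$ defines a unitary on this
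space by
\[
 u^\sharp(v_+,v_-)=(uv_+,u^*v_-).
\]
A \emph{system} over $N$ is a bounded operator
$\Sigma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ on
$H\oplus E$ such that the operators $I-u^\sharp d$, $u\in\Un$, have uniformly
bounded inverses. Its \emph{transfer function} is
\[
 x_\Sigma(u)=a+b(I-u^\sharp d)^{-1}u^\sharp c\qquad(u\in\Un).
\]
In other words, $y=x_\Sigma(u)\xi$ is obtained by solving
\begin{equation}\label{eq:system}
 y=a\xi+bw,\qquad v=c\xi+dw
\end{equation}
together with $w=u^\sharp v$. The next lemma is a version of the realisation
theorems in \cite{AM,BMV}. We prove it in the form required here.

\begin{lemma}\label{lem:realisation}
For every $x\in\A$ there is a system $\Sigma$ with $\|d\|\le1/2$ such that
$x(u)=x_\Sigma(u)$ for all $u\in\Un$.
\end{lemma}

\begin{proof}
We may assume that $\|x\|\le1$. Let $\mathcal D$ be the direct sum of two
copies of the $C^*$-algebra $\mathcal K(H)+\C I$. For $u\in\Un_n$ put
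$\delta_u=\frac12(u,u^*)\in\mathcal D\otimes M_n$.

Fix $u\in\Un_n$ and define $L(m)=m-\delta_u^*m\delta_u$ for $m\in M_n$. The
map $L$ preserves adjoints, is injective because $\|\delta_u\|=1/2$, and
satisfies $L(I)=\frac34I$. On the operator system $L(M_n)$ define
\[
 \varphi(L(m))=m-x(u)^*mx(u).
\]
We claim that $\varphi$ is positive. Suppose that $L(m)\ge0$. Then $m=m^*$,
and the least eigenvalue $\mu$ of $m$ satisfies
$m\ge\delta_u^*m\delta_u\ge\mu/4$. Hence $\mu\ge0$. By first adding a small
positive multiple of $I$, we can approximate $m$ by matrices $s^*s$ such that
$s$ is invertible over $\Q+i\Q$ and $L(s^*s)\ge0$. The last inequality says
that $g=sus^{-1}$ and its inverse have norm at most $2$. Thus $g\in\G$, and
$sx(u)s^{-1}=x(g)$ is a contraction. This gives
$x(u)^*s^*sx(u)\le s^*s$ and proves the claim. The same argument for
$u\oplus\cdots\oplus u$ shows that $\varphi$ is completely positive.

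Apply Arveson's extension theorem and Stinespring's theorem
\cite[Theorems~7.5 and~4.1]{Paulsen}. We obtain a unital $*$-representation
$\pi$ of $\mathcal D$ on a Hilbert space $F$ and an operator
$V:H\otimes\C^n\to F\otimes\C^n$ such that, with
$\Delta_u=(\pi\otimes\mathrm{id})(\delta_u)$,
\[
 m+(\Delta_uV)^*m\Delta_uV=x(u)^*mx(u)+V^*mV\qquad(m\in M_n).
\]
Let $m$ run through the matrix units. The identity shows that sending the
$i$th component of $(\xi,\Delta_uV\xi)$ to the $i$th component of
$(x(u)\xi,V\xi)$, for all $\xi$ and $1\le i\le n$, preserves inner products.
This map extends to a contraction
$\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ on $H\oplus F$,
and eliminating $V$ gives
\begin{equation}\label{eq:transfer}
 x(u)=a+b(I-\Delta_ud)^{-1}\Delta_uc.
\end{equation}

Enumerate $\Un$ as $u_1,u_2,\ldots$ and apply this to
$u_1\oplus\cdots\oplus u_l$. The resulting data
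$(F_l,\pi_l,a_l,b_l,c_l,d_l)$ satisfy \eqref{eq:transfer} at each of
$u_1,\ldots,u_l$. Along a free ultrafilter, let $F$, $\pi$ and $d$ be the
ultraproducts, put $c\xi=(c_l\xi)_l$, and define $a\xi$ and $b((f_l)_l)$ as
the weak limits of $a_l\xi$ and $b_lf_l$. Then \eqref{eq:transfer} holds for
every $u\in\Un$.

A unital representation of $\mathcal K(H)+\C I$ is the sum of a multiple of
the identity representation and a multiple of the character. Since $u-I$ is
compact, we may therefore write $F=E_+\oplus E_-\oplus F_0$, with
$\Delta_u=\frac12(u^\sharp\oplus I)$. Absorb the factor $\frac12$ into $b$ and
$d$. The equations determining $x(u)\xi$ become
\[
 y=a\xi+b(w,w_0),\qquad(v,w_0)=c\xi+d(w,w_0),\qquad w=u^\sharp v.
\]
As $\|d\|\le1/2$, we can solve for $w_0$ as a bounded linear function of
$(\xi,w)$, independent of $u$. This leaves equations of the form
\eqref{eq:system}. When $\xi=0$ we have
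$\|v\|^2+\|w_0\|^2\le\frac14(\|w\|^2+\|w_0\|^2)$, so the new coefficient $d$
also has norm at most $1/2$.
\end{proof}

The \emph{graph} of a system is the subspace
$\Gr_\Sigma\subseteq H\oplus H\oplus E\oplus E$ of all vectors
\[
 z=(\xi,y,\eta,\zeta),\qquad\eta=(v_+,w_-),\qquad\zeta=(w_+,v_-),
\]
for which \eqref{eq:system} holds. Up to a permutation of coordinates it is
the usual graph of $\Sigma$. Hence it is closed, and its orthogonal projection
depends norm-continuously on $\Sigma$.

Given $\alpha,\beta\in\R$ and a bounded self-adjoint operator $\Gamma$ on $N$,
define a self-adjoint operator
\[
 D(\xi,y,\eta,\zeta)=(\alpha\xi,\beta y,\eta\Gamma,-\zeta\Gamma).
\]
Its spectrum is $\{\alpha,\beta\}\cup\sigma(\Gamma)\cup-\sigma(\Gamma)$. We
call $(\alpha,\beta,\Gamma)$, or $D$, a \emph{certificate} for $\Sigma$ if
\begin{equation}\label{eq:certificate}
 \langle Dz,z\rangle
 =\alpha\|\xi\|^2+\beta\|y\|^2+\tr\bigl(\Gamma(\eta^*\eta-\zeta^*\zeta)\bigr)
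 \ge\|z\|^2\qquad(z\in\Gr_\Sigma).
\end{equation}
The certificates for $\Sigma$ form a convex set. We say that $\Sigma$ is
\emph{regular} if the operators $x_\Sigma(u)$, $u\in\Un$, are uniformly
bounded below.

\begin{lemma}\label{lem:certificates}
A regular system has a certificate with $\beta=0$ and a certificate with
$\alpha=0$.
\end{lemma}

\begin{proof}
Let $z\in\Gr_\Sigma\otimes\C^n$ and $u\in\Un_n$, and put $e=w-u^\sharp v$.
Then $\|e\|=\|\zeta-u\eta\|$ and
\[
 w=(I-u^\sharp d)^{-1}(u^\sharp c\xi+e),\qquad
 y=x_\Sigma(u)\xi+b(I-u^\sharp d)^{-1}e.
\]
By regularity there is a constant $C$, independent of $n$, $u$ and $z$, with
\begin{equation}\label{eq:apriori}
 \|z\|^2\le C\bigl(\min\{\|\xi\|^2,\|y\|^2\}+\|\zeta-u\eta\|^2\bigr).
\end{equation}

The set $\Un_n$ is dense in the unit ball of $\B(H\otimes\C^n)$ for the weak
operator topology. Indeed, a finite compression of a contraction dilates to a
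finite unitary matrix, and unitary matrices over $\Q+i\Q$ are dense in each
unitary group. Write $\eta=W_1|\eta|$ and $\zeta=W_2|\zeta|$ for the polar
decompositions. Since $\langle W_2W_1^*\eta,\zeta\rangle=\tr(|\zeta||\eta|)$,
we obtain
\begin{equation}\label{eq:PS}
 \inf_{u\in\Un_n}\|\zeta-u\eta\|^2
 \le\bigl\||\eta|-|\zeta|\bigr\|_{\HS}^2
 \le\|\eta^*\eta-\zeta^*\zeta\|_1.
\end{equation}
The second inequality, in which $\|\cdot\|_1$ is the trace norm, is that of
Powers and St\o rmer \cite[Lemma~4.1]{PS}.

Consider the set of pairs $(\|\xi\|^2,\eta^*\eta-\zeta^*\zeta)$ arising from
unit vectors in $\Gr_\Sigma\otimes\C^n$, with $n$ arbitrary. It is convex, as
one sees by forming $\sqrt t\,z\oplus\sqrt{1-t}\,z'$. By \eqref{eq:apriori}
and \eqref{eq:PS}, it has positive distance from zero in the direct sum of
$\R$ and the self-adjoint trace-class operators on $N$. The Hahn--Banach
theorem gives a bounded functional $(\alpha,\Gamma)$ which is at least $1$ on
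this set. Then $(\alpha,0,\Gamma)$ is a certificate. Replacing $\|\xi\|^2$ by
$\|y\|^2$ gives the other one.
\end{proof}

Fix $N=N_+\oplus N_-$, and consider the pairs $(\Sigma,D)$ consisting of a
system over $N$ and a certificate for it, with the norm topology. Call such a
pair \emph{critical} if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha,\beta\ge1$;
\item $\sigma(\Gamma)\cap(-1,1)$ consists of one point $\lambda$, which is a
simple eigenvalue;
\item the spectral projection $P=\one_{[1,\infty)}(D)$ maps $\Gr_\Sigma$ onto
$\Ran P$.
\end{enumerate}
Put $\Phi(\Sigma,D)=-e^{\pi i\lambda}$ for a critical pair, and
$\Phi(\Sigma,D)=1$ for every other pair. The following lemma is the main point
of the section. Notice that $\Gamma$ is not assumed to be Fredholm.

\begin{lemma}\label{lem:continuous}
The circle-valued function $\Phi$ is continuous.
\end{lemma}

\begin{proof}
For $0<r<1$ put $P_r=\one_{(r,\infty)}(D)$. Since $D\le rI+\|D\|P_r$,
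inequality \eqref{eq:certificate} gives
\begin{equation}\label{eq:below}
 \|D\|\,\|P_rz\|^2\ge(1-r)\|z\|^2\qquad(z\in\Gr_\Sigma).
\end{equation}
Moreover,
\begin{equation}\label{eq:gap}
 P_r\Gr_\Sigma=\Ran P_r\quad\Longrightarrow\quad
 \sigma(D)\cap(r,1)=\varnothing.
\end{equation}
To see this, let $r<r'<1$. A vector in the range of $P_r-P_{r'}$ has the form
$P_rz$ with $z\in\Gr_\Sigma$. Then $P_{r'}z=0$, so $z=0$ by \eqref{eq:below}.
Thus $P_r=P_{r'}$.

Suppose that $(\Sigma,D)$ is critical, and choose $r$ with $|\lambda|<r<1$.
For all sufficiently close pairs we have $\alpha,\beta>r$, and the spectrum of
$\Gamma$ in $[-r,r]$ is a single simple eigenvalue close to $\lambda$. The
projection $P_r$ varies continuously, so it continues to map the graph
isomorphically onto $\Ran P_r$. By \eqref{eq:gap}, these pairs are critical.
Hence the critical set is open, and $\Phi$ is continuous on it.

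Next, let critical pairs $(\Sigma_l,D_l)$ converge to a pair $(\Sigma,D)$, and
suppose that $\sup_l|\lambda_l|<r<1$. Conditions (a) and (b) pass to the limit,
and the projections $\one_{(r,\infty)}(D_l)$ converge in norm to $P_r$. By
\eqref{eq:below}, their restrictions to $\Gr_{\Sigma_l}$ have uniformly bounded
inverses. It follows that $P_r\Gr_\Sigma$ is dense in $\Ran P_r$, and it is
closed by \eqref{eq:below}. So the limit is critical. Consequently, if
critical pairs converge to a non-critical pair, then $|\lambda_l|\to1$ and
their values of $\Phi$ tend to $1$.
\end{proof}

Let $\Sigma$ be regular. Choose a path of certificates from one with $\beta=0$
to one with $\alpha=0$. Neither endpoint is critical, so $\Phi$ sends the path
to a loop based at $1$. Define $\deg\Sigma$ to be the winding number of this
loop. It does not depend on the choices, because the set of certificates and
its two subsets given by $\beta=0$ and by $\alpha=0$ are convex.

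\begin{lemma}\label{lem:degree}
The degree is constant along a norm-continuous path of regular systems over
$N$.
\end{lemma}

\begin{proof}
Take a segment of certificates computing $\deg\Sigma$, and multiply it by $2$.
The new segment consists of certificates for every system sufficiently close
to $\Sigma$. Lemma~\ref{lem:continuous} now shows that the degree is locally
constant along the path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Suppose that $\mathbf g^k\in\Invzero(\A)$. There is a polygonal path
\[
 t\longmapsto\sum_{l=0}^m\phi_l(t)x_l\in\Inv(\A),\qquad
 x_0=\mathbf g^k,\quad x_m=1,
\]
where the $\phi_l$ are the hat functions of a partition of $[0,1]$. Represent
$x_0$ by the system with $N_+=\C^k$ and $N_-=0$ given by
\begin{equation}\label{eq:chain}
 v_1=\xi,\qquad v_{i+1}=w_i\quad(1\le i<k),\qquad y=w_k.
\end{equation}
Represent $x_m$ by $a=I$ and $N=0$, and the other $x_l$ by
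Lemma~\ref{lem:realisation}. Denote the coefficients by $a_l,b_l,c_l,d_l$.
Over the direct sum of the spaces $N$, let $\Sigma_t$ have coefficients
\[
 a=\sum_l\phi_l(t)a_l,\qquad b=(\phi_l(t)b_l)_l,\qquad c=(c_l)_l,\qquad
 d=\bigoplus_ld_l.
\]
Its transfer function is $\sum_l\phi_l(t)x_l$, so this is a continuous path of
regular systems.

On the graph of $\Sigma_1$ we have $y=\xi$. This is incompatible with (a) and
(c), which require $(\xi,y)$ to take every value in $H\oplus H$. Hence
$\deg\Sigma_1=0$.

In $\Sigma_0$ we may scale $c_l$ and $d_l$ to zero for $l\ge1$ without
changing the transfer function or, by Lemma~\ref{lem:degree}, the degree. The
graph becomes the direct sum of the graph of \eqref{eq:chain} and a part on
which $v=0$ and $w$ is arbitrary. On the latter part take $\Gamma=-I$ on $N_+$
and $\Gamma=I$ on $N_-$. There \eqref{eq:certificate} is an equality, and the
graph coincides with the range of $P$. So this part has no effect on $\Phi$.

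On the part given by \eqref{eq:chain}, put $w_0=\xi$, so that
$\eta_i=w_{i-1}$ and $\zeta_i=w_i$. For $-2k-2\le\tau\le0$ take
\[
 \alpha=-\tau,\qquad\beta=\tau+2k+2,\qquad
 \Gamma=\operatorname{diag}(\tau+2,\tau+4,\ldots,\tau+2k).
\]
Both sides of \eqref{eq:certificate} equal $2\sum_{i=0}^k\|w_i\|^2$, so this
is a path of certificates from $\beta=0$ to $\alpha=0$. Condition (b) holds
exactly when $|\tau+2i|<1$ for some $1\le i\le k$. In that case (a) holds as
well, and $P$ selects the coordinates
\[
 (\xi,\zeta_1,\ldots,\zeta_{i-1},\eta_{i+1},\ldots,\eta_k,y)
 =(w_0,w_1,\ldots,w_k).
\]
These are arbitrary on the graph, so (c) holds. Thus $\Phi$ winds once, in the
positive direction, on each of $k$ intervals and equals $1$ elsewhere. We
obtain $\deg\Sigma_0=k$, contrary to Lemma~\ref{lem:degree}.
\end{proof}

\begin{remark}
Identify $H$ with an infinite sum of copies of itself. The function
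$g\mapsto g\oplus g\oplus\cdots$ is then represented by a system with
infinite-dimensional $N$, for which scalar operators $\Gamma$ suffice. No
eigenvalue is simple, so the degree is zero. This is why the invariant is
compatible with the argument of Lemma~\ref{lem:swindle}.
\end{remark}

\section{Lattice norms with prescribed Hilbertian behaviour}\label{sec:norms}

Let integers $K_k\ge3$, $k\in\N$, be given. We construct lattice norms $\nu_k$
on $c_{00}$ such that $\nu_k$ behaves like the $\ell_2$-norm on square sums of
$K_k$ vectors, and yet recognises the supports of certain vectors. We write
$(e_j)$ for the unit vectors and $c^*$ for the decreasing rearrangement of
$|c|$. Products and powers of sequences are taken coordinatewise.

Choose $0<\theta_k\le1/4$ and then integers $L_k$ such that
\begin{equation}\label{eq:parameters}
 K_k^{\theta_k}\le2,\qquad L_k^{\theta_k/2}\ge k2^k\log(2K_k).
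\end{equation}
Put $r_k=2/(1+\theta_k)$, $h(i)=1/(1+\log i)$ and $h_k(i)=1/\log(K_ki)$, so
that $h_k\le h\le1$. Let $\Omega_k$ be the set of non-negative
$\omega\in c_{00}$ with $\omega^*\le h_k$.

Let $\Lambda=\{2,4,8,\ldots\}$. A \emph{string} is a sequence
$\mathbf E=(E_1,\ldots,E_L)$ of pairwise disjoint subsets of $\N$ whose
cardinalities are distinct members of $\{16^l:l\in\Lambda\}$. To a string we
attach the vectors
\[
 f_{\mathbf E}=\frac1{\sqrt L}\sum_{i=1}^L\frac{\one_{E_i}}{|E_i|^{1/2}},
 \qquad
 c_{\mathbf E}=\frac1{\sqrt L}\sum_{i=1}^L
 \frac{\one_{E_i}}{|E_i|^{1/2}h(|E_i|)}.
\]
Fix an injection $\varsigma$ into $\Lambda$, defined on all tuples
$(k;E_1,\ldots,E_i)$ with $k\in\N$, $i\ge0$ and finite sets
$E_1,\ldots,E_i\subseteq\N$. A string is \emph{$k$-special} if it has length
$L_k$ and
\[
 |E_i|=16^{\varsigma(k;E_1,\ldots,E_{i-1})}\qquad(1\le i\le L_k).
\]
Every infinite subset of $\N$ contains $k$-special strings for every $k$. A
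\emph{displacement} of $\mathbf E$ is a string $\mathbf F$ of the same length
with $|F_i|=|E_i|$ and $F_i\cap E_i=\varnothing$ for all $i$.

Let $\mathcal C_k$ be the convex hull of the vectors $f_{\mathbf E}$ with
$\mathbf E$ $k$-special. For $c\in c_{00}$ define
\[
 B_k(c)=\sup_{\omega\in\Omega_k}\|\omega c\|_2,\qquad
 C_k(c)=\sup_{\omega\in\Omega_k,\,f\in\mathcal C_k}
        \|f^{\theta_k}\omega c\|_{r_k},\qquad
 \nu_k=2^{-k}\bigl(B_k+L_k^{\theta_k/2}C_k\bigr).
\]
Here $B_k(c)=\|h_kc^*\|_2$ is a Lorentz norm. H\"older's inequality gives
\begin{equation}\label{eq:Holder}
 \|f^{\theta_k}\omega c\|_{r_k}
 \le\|f\omega c\|_1^{\theta_k}\|\omega c\|_2^{1-\theta_k}.
\end{equation}
As $\|f\|_2\le1$, we have $C_k\le B_k$, so $\nu_k$ is equivalent to $B_k$. As
$\|f\|_\infty\le L_k^{-1/2}$, we also have
\begin{equation}\label{eq:unit}
 2^{-k}h_k(1)\le\nu_k(e_j)\le2^{1-k}h_k(1)\qquad(j\in\N).
\end{equation}

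\begin{lemma}\label{lem:Hilbertian}
Let $c_1,\ldots,c_p\in c_{00}$ and $c=(\sum_i|c_i|^2)^{1/2}$. Then
\[
 \tfrac12p^{-\theta_k/2}\nu_k(c)
 \le\Bigl(\sum_{i=1}^p\nu_k(c_i)^2\Bigr)^{1/2}
 \le\Bigl(1+\frac{\log p}{\log K_k}\Bigr)p^{\theta_k}\nu_k(c).
\]
\end{lemma}

\begin{proof}
For $1\le r\le2$ and any non-negative weight $\psi$,
\begin{equation}\label{eq:Minkowski}
 \Bigl(\sum_i\|\psi c_i\|_r^2\Bigr)^{1/2}\le\|\psi c\|_r
 \le p^{1/r-1/2}\Bigl(\sum_i\|\psi c_i\|_r^2\Bigr)^{1/2}.
\end{equation}
Applying the right-hand inequality to $B_k$ and $C_k$ and adding gives the
lower estimate.

Put $\kappa=1+\log p/\log K_k$. If $\omega_1,\ldots,\omega_p\in\Omega_k$, then
\[
 (\max_i\omega_i)^*(l)\le h_k(\lceil l/p\rceil)\le\kappa h_k(l),
\]
so $\omega=\kappa^{-1}\max_i\omega_i$ belongs to $\Omega_k$. If $f$ is the
average of $f_1,\ldots,f_p\in\mathcal C_k$, then
$f_i^{\theta_k}\omega_i\le\kappa p^{\theta_k}f^{\theta_k}\omega$ for every $i$.
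The left-hand inequality in \eqref{eq:Minkowski} now gives the upper estimate
for $B_k$ and for $C_k$, and hence for $\nu_k$.
\end{proof}

\begin{lemma}\label{lem:special}
Every string $\mathbf F$ satisfies $\|c_{\mathbf F}\|_\infty\le6$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\nu_k(c_{\mathbf F})\ge k$ if $\mathbf F$ is $k$-special;
\item $\nu_k(c_{\mathbf F})\le18\cdot2^{-k}$ if $\mathbf F$ has length one, or
is $k'$-special for some $k'\ne k$, or is a displacement of any special string.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The members of $\mathbf F$ of cardinality at most $|F_i|$ have at most
$2|F_i|$ elements in total. Hence $\omega=\sum_ih_k(2|F_i|)\one_{F_i}$ belongs
to $\Omega_k$. We have $\omega c_{\mathbf F}\ge f_{\mathbf F}/\log(2K_k)$ and
$\|f_{\mathbf F}^{1+\theta_k}\|_{r_k}=1$. Thus
$C_k(c_{\mathbf F})\ge1/\log(2K_k)$, and \eqref{eq:parameters} applies.

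(ii) For $i\le m$ we have $h(i)/h(m)\le1+\log(m/i)\le4(m/i)^{1/4}$. Summing
this estimate and its square shows that, for $\omega\in\Omega_k$ and strings
$(E)$, $(F)$ of length one with $|E|=16^l$ and $|F|=16^{l'}$,
\begin{equation}\label{eq:one_set}
 \|c_{(F)}\|_\infty\le6,\qquad\|\omega c_{(F)}\|_2\le6,\qquad
 \|f_{(E)}\omega c_{(F)}\|_1\le6\cdot2^{-|l-l'|}.
\end{equation}
By disjointness, the first two bounds hold for every string.

Let $\mathbf E$ be $k$-special. In each case of (ii), at most one pair
$(i,i')$ satisfies both $|E_i|=|F_{i'}|$ and $E_i\cap F_{i'}\ne\varnothing$.
This is immediate for length one. If the cardinalities in $\mathbf F$ come
from a $k'$-special string with $k'\ne k$, there is no such pair. Suppose
finally that $\mathbf F$ is a displacement of a $k$-special string
$\mathbf E'$. Injectivity of $\varsigma$ forces $i=i'$ and $E_l=E'_l$ for
$l<i$, whereas $E_i\ne E'_i$ because $E_i$ meets $F_i$. So $i$ is the first
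index at which $\mathbf E$ and $\mathbf E'$ differ.

The sum of $2^{-|l-l'|}$ over all ordered pairs of distinct elements of
$\Lambda$ is less than $1$. Therefore \eqref{eq:one_set} gives
$\|f_{\mathbf E}\omega c_{\mathbf F}\|_1\le12L_k^{-1/2}$, and the same bound
holds with any $f\in\mathcal C_k$ in place of $f_{\mathbf E}$. By
\eqref{eq:Holder}, $L_k^{\theta_k/2}C_k(c_{\mathbf F})\le12$. Since
$B_k(c_{\mathbf F})\le6$, the proof is complete.
\end{proof}

Let $Z$ be the completion of $c_{00}(\N^3)$ in the lattice norm
\[
 \|z\|_Z=\Bigl(\sum_{i,k}\nu_k\bigl(z(i,k,\cdot)\bigr)^2\Bigr)^{1/2}.
\]

\begin{lemma}\label{lem:flat}
Let $(z_l)$ be non-negative elements of $Z$ with $\inf_l\|z_l\|_Z>0$. Suppose
that $\|z_l(i,k,\cdot)\|_\infty\to0$ for each $(i,k)$. After passing to a
subsequence, there is $\delta>0$ such that
\[
 \Bigl\|\max_{l\in F}z_l\Bigr\|_Z\ge\delta|F|^{1/2}
 \qquad\text{for all finite non-empty }F\subseteq\N.
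\]
\end{lemma}

\begin{proof}
If $\nu_k(z_l(i,k,\cdot))\to0$ for each $(i,k)$, a subsequence has norms
bounded below on pairwise disjoint sets of pairs $(i,k)$. The conclusion then
follows from the definition of $Z$.

Otherwise we may fix $(i,k)$ and assume that $c_l=z_l(i,k,\cdot)$ satisfies
$B_k(c_l)\ge2\gamma>0$. We choose a subsequence while assigning the weights
$h_k(1),h_k(2),\ldots$ to distinct coordinates. Suppose that $s$ weights have
been assigned, and let $c'_l$ be $c_l$ with those $s$ coordinates set to zero.
Then $(c'_l)^*(p)\ge c_l^*(s+p)$, so for large $l$,
\[
 \sum_{p\ge1}(c'_l)^*(p)^2h_k(s+p)^2
 \ge4\gamma^2-s\|c_l\|_\infty^2>\gamma^2.
\]
Select such an $l$, and assign the next finitely many weights to new
coordinates on which the weighted square sum of $c_l$ exceeds $\gamma^2$. The
subsequence obtained in this way satisfies
$B_k(\max_{l\in F}c_l)\ge\gamma|F|^{1/2}$, and we take $\delta=2^{-k}\gamma$.
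\end{proof}

\section{The counterexample on \texorpdfstring{$\ell_2(Y)$}{l2(Y)}}
\label{sec:space}

Let $M=\bigoplus_{g\in\G}\C^{n(g)}$ be the algebraic direct sum, with its
Euclidean norm. Consider the following countable family of contractions on
$M$, each labelled by an element of $\G$:
\begin{itemize}
\item the coordinate maps $R_g:M\to\C^{n(g)}$, labelled by $g$;
\item the maps $(R_{g'}-sR_g)/(1+\|s\|)$, labelled by $g'$, where $g\ne g'$
and $s$ is an intertwiner from $g$ to $g'$.
\end{itemize}
List them with their labels as $(R_k,g_k)_{k\in\N}$, \emph{repeating each one
infinitely often}. Choose $K_k\ge3$ so that all non-zero entries of $g_k-I$
involve only the first $K_k$ coordinates of $H$. Let $\nu_k$ and $Z$ be as in
Section~\ref{sec:norms}.

Define $Y$ to be the completion of the space of finitely supported functions
$y:\N\to M$ in the norm
\[
 \|y\|=\Bigl(\sum_k\nu_k\bigl((\|R_ky(j)\|)_j\bigr)^2\Bigr)^{1/2}.
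\]
The sum is finite by \eqref{eq:unit}. Put $X=\ell_2(Y)$. For $x=(y_i)\in X$
the vectors $R_ky_i(j)$ are defined by continuity, and
\[
 |x|(i,k,j)=\|R_ky_i(j)\|
\]
defines an element $|x|\in Z$ with $\||x|\|_Z=\|x\|$. Multiplication by a
bounded scalar function of $j$ is a bounded operator on $X$, and is isometric
when that function is unimodular.

Put $V_0=c_{00}\otimes M$, with Euclidean norm $\|\cdot\|_2$, and regard $R_k$
as a map $V_0\to H\otimes\C^{n(g_k)}$. For $m=(m_i)\in V_0$ and $c\in c_{00}$,
let $m\otimes c\in X$ be given by $y_i(j)=c_jm_i$. These vectors span a dense
subspace of $X$, and
\begin{equation}\label{eq:tensor}
 \|m\otimes c\|^2=\sum_k\nu_k(c)^2\|R_km\|^2.
\end{equation}
Let $V$ be the completion of $V_0$ in the norm $\|m\otimes e_1\|$. It is a
closed subspace of an $\ell_2$-sum of finite-dimensional spaces indexed by the
pairs $(i,k)$. Each $R_k$ extends boundedly to $V$, and \eqref{eq:tensor}
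remains valid there. By \eqref{eq:unit}, the maps $m\mapsto m\otimes e_j$ are
isomorphisms of $V$ onto the ranges of the coordinate projections in $j$, with
constants independent of $j$.

Let $U_0=\bigoplus_{g\in\G}g$, an invertible linear map of $V_0$. By the choice
of the labels,
\begin{equation}\label{eq:equivariant}
 R_kU_0=g_kR_k\qquad(k\in\N).
\end{equation}

\begin{lemma}\label{lem:U}
The space $Y$ is separable and superreflexive. The formula
$U(m\otimes c)=U_0m\otimes c$ defines an element $U\in\GL(X)$.
\end{lemma}

\begin{proof}
Separability is clear. The space $Y$ embeds in the Banach lattice obtained
from $Z$ by replacing the coordinate $(i,k,j)$ by $\ell_2^{n(g_k)}$. By
Lemma~\ref{lem:Hilbertian}, a sum of $p$ disjoint unit vectors in this lattice
has norm between $p^{1/4}/(1+\log p)$ and $2p^{5/8}$. A Banach lattice in
which disjoint vectors span neither the spaces $\ell_1^p$ nor the spaces
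$\ell_\infty^p$ uniformly has an equivalent uniformly convex norm
\cite[Section~1.f]{LT}. Hence $Y$ is superreflexive.

Let $x$ be a finite sum of vectors $m\otimes c$ with $m\in V_0$. Fix $k$, and
put $c_i=|x|(i,k,\cdot)$ and $c'_i=|Ux|(i,k,\cdot)$. By \eqref{eq:equivariant},
$c'_i=c_i$ for $i>K_k$, and
$\sum_{i\le K_k}(c'_i)^2\le4\sum_{i\le K_k}c_i^2$ coordinatewise. The two
estimates of Lemma~\ref{lem:Hilbertian}, with $p=K_k$, give
\[
 \Bigl(\sum_{i\le K_k}\nu_k(c'_i)^2\Bigr)^{1/2}
 \le8\,\nu_k\Bigl(\bigl(\textstyle\sum_{i\le K_k}c_i^2\bigr)^{1/2}\Bigr)
 \le24\Bigl(\displaystyle\sum_{i\le K_k}\nu_k(c_i)^2\Bigr)^{1/2}.
\]
Thus $\|Ux\|\le24\|x\|$. The same argument applies to $U_0^{-1}$.
\end{proof}

\begin{proposition}\label{prop:diagonal}
Let $T\in\B(X)$ and $m\in V_0$, and let $m_j\otimes e_j$ be the $j$th
coordinate of $T(m\otimes e_j)$. Then
\[
 \|T(m\otimes e_j)-m_j\otimes e_j\|\longrightarrow0,
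\]
and the sequence $(m_j)$ is relatively compact in $V$.
\end{proposition}

\begin{proof}
Put $x_j=T(m\otimes e_j)$ and let $c\in c_{00}$. At each point of $\N^3$, the
average of $|\sum_j\pm c_jx_j|$ over all choices of signs is at least
$\max_j|c_j||x_j|$. By convexity of the norm,
\begin{equation}\label{eq:domination}
 \Bigl\|\max_j|c_j||x_j|\Bigr\|_Z\le\|T\|\,\|m\otimes c\|.
\end{equation}
By \eqref{eq:tensor} and Lemma~\ref{lem:special}(ii),
\begin{equation}\label{eq:small}
 \|m\otimes\one_F\|\le18\|m\|_2\,|F|^{1/2}h(|F|)
 \qquad(|F|=16^l,\ l\in\Lambda).
\end{equation}
Since $h$ tends to zero, these inequalities and Lemma~\ref{lem:flat} imply the
following statement.
\begin{enumerate}[label=$(*)$]
\item If $0\le z_l\le|x_{j_l}|$ with the $j_l$ distinct, and
$\|z_l(i,k,\cdot)\|_\infty\to0$ for each $(i,k)$, then $\|z_l\|_Z\to0$.
\end{enumerate}
Unconditionality and \eqref{eq:small} also show that $(m\otimes e_j)$ is
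weakly null. Hence so is $(x_j)$.

We claim that, for each $(i,k)$,
\begin{equation}\label{eq:offdiagonal}
 \sup_{j'\ne j}|x_j|(i,k,j')\longrightarrow0\qquad(j\to\infty).
\end{equation}
Otherwise there are $\gamma>0$, an infinite set $J$ and indices $b(j)\ne j$
with $|x_j|(i,k,b(j))\ge\gamma$ for $j\in J$. Since $(x_j)$ is weakly null,
$b(j)\to\infty$. Shrinking $J$, we may assume that $b$ is injective and
$b(J)\cap J=\varnothing$. Take any $k'$ with $R_{k'}=R_k$, and a $k'$-special
string $\mathbf E$ in $b(J)$. Then $\mathbf F=(b^{-1}(E_l))_l$ is a
displacement of $\mathbf E$. As $|x_j|(i,k',\cdot)=|x_j|(i,k,\cdot)$,
Lemma~\ref{lem:special} and \eqref{eq:domination} give
\[
 \gamma k'\le\gamma\nu_{k'}(c_{\mathbf E})
 \le\|T\|\,\|m\otimes c_{\mathbf F}\|\le18\|T\|\,\|m\|_2.
\]
There are arbitrarily large choices of $k'$, so this is a contradiction.

The first assertion follows from \eqref{eq:offdiagonal} by applying $(*)$ to
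$z_j=|x_j-m_j\otimes e_j|$. For the second, note that $(m_j)$ is bounded. If
it were not relatively compact, there would be finite sets $D_l$ increasing to
$\N^2$ and distinct indices $j_l$ such that the parts of
$|m_{j_l}\otimes e_{j_l}|$ with $(i,k)\notin D_l$ have norms bounded below.
This contradicts $(*)$.
\end{proof}

\begin{theorem}\label{thm:homomorphism}
There is a contractive unital homomorphism $\Theta:\B(X)\to\A$ with
$\Theta(U)=\mathbf g$.
\end{theorem}

\begin{proof}
Fix a free ultrafilter $\mathfrak u$ on $\N$. For $T\in\B(X)$ and $m\in V_0$,
Proposition~\ref{prop:diagonal} allows us to define
$\widehat Tm=\lim_{\mathfrak u}m_j$ as a norm limit in $V$. By
\eqref{eq:unit}, $\widehat T$ extends to a bounded operator on $V$, and by
density,
\begin{equation}\label{eq:limit}
 \lim_{j\to\mathfrak u}\|T(m\otimes e_j)-\widehat Tm\otimes e_j\|=0
 \qquad(m\in V).
\end{equation}
It follows that $T\mapsto\widehat T$ is a unital homomorphism. Clearly
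$\widehat U$ extends $U_0$.

We next prove that every map $R$ in our list satisfies
\begin{equation}\label{eq:types}
 \|R\widehat Tm\|\le\|T\|\,\|Rm\|\qquad(m\in V_0).
\end{equation}
Choose an infinite set $J$ over which the norms in \eqref{eq:limit} have sum
at most $1$. Take $k$ with $R_k=R$, and put $c=c_{\mathbf E}$ for a
$k$-special string $\mathbf E$ in $J$. By \eqref{eq:tensor} and
Lemma~\ref{lem:special},
\[
 \nu_k(c)\|R\widehat Tm\|\le\|\widehat Tm\otimes c\|
 \le\|T\|\,\|m\otimes c\|+6
 \le\|T\|\bigl(\nu_k(c)\|Rm\|+18\|m\|_2\bigr)+6.
\]
Divide by $\nu_k(c)\ge k$, and let $k$ tend to infinity through the
repetitions of $R$. This gives \eqref{eq:types}.

Since $R_gV_0$ is dense in $H\otimes\C^{n(g)}$, there is a unique operator
$T(g)$ on that space with
\[
 T(g)R_g=R_g\widehat T,\qquad\|T(g)\|\le\|T\|.
\]
The map $T\mapsto T(g)$ is a unital homomorphism, and $U(g)=g$.

It remains to check \eqref{eq:natural}. Let $s$ be an intertwiner from $g$ to
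$g'\ne g$, and let $\xi\in c_{00}\otimes\C^{n(g)}$. Define $m\in V_0$ to have
component $\xi$ at $g$, component $s\xi$ at $g'$, and zero elsewhere. Then
$(R_{g'}-sR_g)m=0$. By \eqref{eq:types}, $(R_{g'}-sR_g)\widehat Tm=0$, that is,
$T(g')s\xi=sT(g)\xi$. An intertwiner from $g$ to itself is a product of two
intertwiners through $g\oplus g$, so this case follows too. We may therefore
put $\Theta(T)=(T(g))_{g\in\G}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $Y$ and $U$ be as in Lemma~\ref{lem:U}. If $U^k$ belonged to
$\Invzero(\B(X))$ for some $k\ge1$, then $\mathbf g^k=\Theta(U^k)$ would belong
to $\Invzero(\A)$, contrary to Theorem~\ref{thm:nc}. Thus the class of $U$ has
infinite order. Since $X\cong\ell_2(X)$, Lemma~\ref{lem:exp} supplies $S$ and
$T$.
\end{proof}

\section{Stabilisation and the primary factorisation property}
\label{sec:positive}

In this section scalars may be real or complex. Until the proof of Theorem~B,
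$X$ is a non-zero Banach space which has the primary factorisation property
and contains a complemented copy of $X\oplus X$. Choose
$s_1,s_2,s'_1,s'_2\in\B(X)$ with $s'_is_j=\delta_{ij}I$.

Call an operator between arbitrary Banach spaces \emph{large} if $I_X$ factors
through it. The operators in $\B(W,W')$ which are not large form a linear
subspace. Indeed, if $b(a+a')c=I_X$, then one of $bac$ and $I_X-bac=ba'c$ is
large.

\begin{lemma}\label{lem:finite}
If $a_i\in\B(W,W_i)$ is large for $1\le i\le m$, then there is $c\in\B(X,W)$
such that every $a_ic$ is left invertible.
\end{lemma}

\begin{proof}
By induction, choose $c$ which works for $i<m$. Choose $c'$ with $a_mc'$ left
invertible. For small $t>0$, the operators $a_i(c+tc')$, $i<m$, remain left
invertible. The operator $a_m(c+tc')$ is large for all but at most one $t$.
Fix a suitable $t$ and write $ba_m(c+tc')d=I_X$. Then $d$ is left invertible,
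so $(c+tc')d$ works for every $i$.
\end{proof}

We pass from finite sets to continuous families by induction over skeleta.
This is a familiar device in stability theorems; compare
\cite[Section~6]{GRW}. We shall use the fact that a continuous family of
left-invertible operators on a compact metric space has a continuous family of
left inverses. Local choices exist by the Neumann series, and a partition of
unity combines them.

\begin{lemma}\label{lem:selection}
Let $K$ be a finite polyhedron, let $K_1,\ldots,K_m$ be closed subsets, and let
$a_i:K_i\to\B(W,W_i)$ be continuous maps whose values are large. There is a
continuous map $c:K\to\B(X,W)$ such that $a_i(t)c(t)$ is left invertible
whenever $t\in K_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, a constant solution exists near each point. This
settles dimension zero. In general, subdivide $K$ so that a constant solution
$c_\sigma$ exists on each simplex $\sigma$ of maximal dimension, and let $K'$
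be the union of the simplices of lower dimension. On $K_i\cap\sigma$ choose
continuous left inverses $b_{i\sigma}(t)$ of $a_i(t)c_\sigma$, and put
$a_{i\sigma}=s'_2b_{i\sigma}a_i$. Then
\[
 a_{i\sigma}(t)c_\sigma s_2=I,\qquad a_{i\sigma}(t)c_\sigma s_1=0.
\]
In particular, $a_{i\sigma}(t)$ is large. Apply the induction hypothesis on
$K'$ to the restrictions of all the maps $a_i$ and $a_{i\sigma}$, and extend
the solution to a continuous map $c_0$ on $K$. There is a neighbourhood $O$ of
$K'$ such that $a_{i\sigma}(t)c_0(t)$ is left invertible for all
$t\in O\cap K_i\cap\sigma$.

Choose a continuous $\chi:K\to[0,1]$ which equals $1$ on $K'$ and vanishes
outside $O$. Put $c=c_0$ on $K'$ and
\[
 c=\chi c_0+(1-\chi)c_\sigma s_1\qquad\text{on }\sigma.
\]
Let $t\in K_i\cap\sigma$. If $\chi(t)=0$, then $a_i(t)c(t)=a_i(t)c_\sigma s_1$
is left invertible. If $\chi(t)>0$, then
$a_{i\sigma}(t)c(t)=\chi(t)a_{i\sigma}(t)c_0(t)$ is left invertible, and hence
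so is its right factor $a_i(t)c(t)$.
\end{proof}

\begin{proposition}\label{prop:absorb}
If a Banach space $W_0$ contains a complemented copy of $X$, then
$T\mapsto T\oplus I_X$ is a homotopy equivalence
$\GL(W_0)\to\GL(W_0\oplus X)$.
\end{proposition}

\begin{proof}
Put $W=W_0\oplus X$, let $\iota:X\to W$ be the inclusion, and let
$\mathcal O=\GL(W)\iota$. If $v:X\to W$ has a left inverse $v'$ and $v_1$ is
close to $v$, then $I+(v_1-v)v'$ is invertible and carries $v$ to $v_1$. It
follows that $\mathcal O$ is a union of components of the set of
left-invertible operators, and that the orbit map $\GL(W)\to\mathcal O$ is a
locally trivial principal bundle. Its fibre consists of triangular matrices
and deformation retracts onto $\GL(W_0)\oplus I_X$.

We show that any continuous map $v$ from a finite polyhedron to $\mathcal O$
is homotopic to the constant map $\iota$. Choose continuous left inverses
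$v'(t)$ of $v(t)$, and a left inverse $\iota'$ of $\iota$. The projections
$p(t)=I-v(t)v'(t)$ and $q=I-\iota\iota'$ have ranges isomorphic to $W_0$, so
they are large. Lemma~\ref{lem:selection} gives a continuous map $c$ such that
$p(t)c(t)$ and $qc(t)$ are left invertible. For $0<\tau\le1$ we have
\[
 p(t)\bigl((1-\tau)v(t)+\tau c(t)\bigr)=\tau p(t)c(t).
\]
Thus the segment from $v(t)$ to $c(t)$ consists of left-invertible operators.
So does the segment from $\iota$ to $c(t)$, and the two segments give the
required homotopy in $\mathcal O$.

The homotopy exact sequence of the bundle shows that our map is a weak
homotopy equivalence. Both groups are open subsets of Banach spaces, so they
have the homotopy types of CW complexes \cite{Palais}, and Whitehead's theorem
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Write $X=X_1\oplus\cdots\oplus X_r$ as in the statement. The map
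\eqref{eq:stab} is the composite
\[
 \GL(X)\to\GL(X\oplus X_1)\to\cdots\to
 \GL(X\oplus X_1\oplus\cdots\oplus X_r).
\]
Each arrow is a homotopy equivalence by Proposition~\ref{prop:absorb}, which
proves (i). Assertion (ii) follows from Lemma~\ref{lem:exp}. In (iii), the
homotopy equivalence \eqref{eq:stab} is null-homotopic by
Lemma~\ref{lem:swindle}, so its domain is contractible.
\end{proof}

\section{Open problems}

The degree in Section~\ref{sec:nc} is defined through the spectral theorem,
and our argument does not extend to other exponents.

\begin{question}
For $p\ne2$, is there a Banach space $Y$ such that $\GL(\ell_p(Y))$ is
disconnected? Is there one such that $\GL(c_0(Y))$ is disconnected?
\end{question}

The space in Theorem~A is a subspace of a space with an unconditional basis,
whereas Theorem~B excludes spaces with a symmetric basis. This leaves an
intermediate case.

\begin{question}
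Is the stabilisation map a homotopy equivalence for every Banach space which
has an unconditional basis and is isomorphic to its square?
\end{question}

\begin{thebibliography}{99}

\bibitem{AHK}
A.~Acuaviva, B.~Horv\'ath and T.~Kania, \emph{Pure infiniteness and primary
factorisation}, arXiv:2607.01467.

\bibitem{AK}
A.~Acuaviva and T.~Kania, \emph{Primariness and the primary factorisation
property}, arXiv:2605.21711.

\bibitem{AM}
J.~Agler and J.~E. McCarthy, \emph{Global holomorphic functions in several
noncommuting variables}, Canad. J. Math. \textbf{67} (2015), 241--285.

\bibitem{Arlt}
D.~Arlt, \emph{Zusammenziehbarkeit der allgemeinen linearen Gruppe des Raumes
$c_0$ der Nullfolgen}, Invent. Math. \textbf{1} (1966), 36--44.

\bibitem{BMV}
J.~A. Ball, G.~Marx and V.~Vinnikov, \emph{Interpolation and transfer-function
realization for the noncommutative Schur--Agler class}, Oper. Theory Adv.
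Appl. \textbf{262}, Birkh\"auser, 2018, 23--116.

\bibitem{BRR}
E.~Blanchard, R.~Rohde and M.~R\o rdam, \emph{Properly infinite
$C(X)$-algebras and $K_1$-injectivity}, J. Noncommut. Geom. \textbf{2} (2008),
263--282.

\bibitem{Cuntz}
J.~Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. (2)
\textbf{113} (1981), 181--197.

\bibitem{CH}
J.~Cuntz and N.~Higson, \emph{Kuiper's theorem for Hilbert modules}, Contemp.
Math. \textbf{62} (1987), 429--435.

\bibitem{Douady}
A.~Douady, \emph{Un espace de Banach dont le groupe lin\'eaire n'est pas
connexe}, Indag. Math. \textbf{27} (1965), 787--789.

\bibitem{EMS}
I.~Edelstein, B.~Mityagin and E.~Semenov, \emph{The linear groups of $C$ and
$L_1$ are contractible}, Bull. Acad. Polon. Sci. \textbf{18} (1970), 27--33.

\bibitem{GRW}
S.~Galatius and O.~Randal-Williams, \emph{Stable moduli spaces of
high-dimensional manifolds}, Acta Math. \textbf{212} (2014), 257--377.

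\bibitem{Gowers}
W.~T. Gowers, \emph{A solution to Banach's hyperplane problem}, Bull. London
Math. Soc. \textbf{26} (1994), 523--530.

\bibitem{Harte}
R.~Harte, \emph{The exponential spectrum in Banach algebras}, Proc. Amer.
Math. Soc. \textbf{58} (1976), 114--118.

\bibitem{HK}
B.~Horv\'ath and T.~Kania, \emph{Twisting exponential spectra},
arXiv:2609.05362.

\bibitem{KR}
H.~Klaja and T.~Ransford, \emph{Non-commutativity of the exponential
spectrum}, J. Funct. Anal. \textbf{272} (2017), 4158--4164.

\bibitem{Kuiper}
N.~H. Kuiper, \emph{The homotopy type of the unitary group of Hilbert space},
Topology \textbf{3} (1965), 19--30.

\bibitem{LS}
R.~Lechner and T.~Speckhofer, \emph{Factorization in Haar system Hardy
spaces}, arXiv:2310.10572.

\bibitem{LT}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces II}, Springer,
1979.

\bibitem{MR}
B.~Maurey and H.~P. Rosenthal, \emph{Normalized weakly null sequence with no
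unconditional subsequence}, Studia Math. \textbf{61} (1977), 77--98.

\bibitem{MT}
A.~Megretski and S.~Treil, \emph{Power distribution inequalities in
optimization and robustness of uncertain systems}, J. Math. Systems Estim.
Control \textbf{3} (1993), 301--319.

\bibitem{Mingo}
J.~A. Mingo, \emph{$K$-theory and multipliers of stable $C^*$-algebras},
Trans. Amer. Math. Soc. \textbf{299} (1987), 397--411.

\bibitem{Mityagin}
B.~S. Mityagin, \emph{The homotopy structure of the linear group of a Banach
space}, Russian Math. Surveys \textbf{25} (1970), no.~5, 59--103.

\bibitem{Neubauer}
G.~Neubauer, \emph{Der Homotopietyp der Automorphismengruppe in den R\"aumen
$l_p$ und $c_0$}, Math. Ann. \textbf{174} (1967), 33--40.

\bibitem{Palais}
R.~S. Palais, \emph{Homotopy theory of infinite dimensional manifolds},
Topology \textbf{5} (1966), 1--16.

\bibitem{Paulsen}
V.~Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge
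University Press, 2002.

\bibitem{PS}
R.~T. Powers and E.~St\o rmer, \emph{Free states of the canonical
anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970), 1--33.

\bibitem{RRT}
A.~G. Ravnanger, M.~R\o rdam and R.~Toyota, \emph{Proper infiniteness does not
imply $K_1$-injectivity}, arXiv:2612.11305.

\end{thebibliography}

\end{document}
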